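\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}[2]{\llbracket #1, #2 \rrbracket}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Tightness of Gibbsian line ensembles with arbitrary jump distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sequence of discrete Gibbsian line ensembles is tight, with Brownian Gibbsian subsequential limits, once its top curves have tight one-point marginals that decay faster than linearly. The jump distribution may be any aperiodic law on $\ZZ$, or any law on $\RR$ with a bounded density. Neither log-concavity nor any moment is assumed: the existence of an exponential tilt with the right mean and a finite variance is part of the conclusion. The interaction has to be monotone, but not convex. This removes the technical hypotheses on the jumps, and the parabolic shape hypothesis, from theorems of Dimitrov--Wu and Serio. When the top curve is asymptotically parabolic, the characterization theorem of Aggarwal and Huang then identifies the limit as the Airy line ensemble, up to an affine shift. Examples show that linear decay is not enough and that monotonicity cannot be dropped.

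In place of monotone and strong couplings, the proof uses a comparison inequality for one random walk bridge above an arbitrary floor, and an induction that lifts the curves one at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Preface}
A Gibbsian line ensemble is a stack of random curves with a resampling property. Given everything outside a window, the curves inside are independent random walk bridges, reweighted by an energy that discourages neighbors from crossing. Such ensembles describe level lines of random surfaces and free energies of solvable polymers. Near their edge they are expected to converge to the parabolic Airy line ensemble of Corwin and Hammond \cite{CH14}. Aggarwal and Huang \cite{AH} proved that this object is determined, up to an affine shift, by the Brownian Gibbs property and the rough parabolic shape of its top curve. Thus, given one-point estimates for the top curve of a model, it remains to prove tightness and to pass the Gibbs property to the limit.

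Dimitrov and Wu \cite[Theorem 1.4]{DW} gave a general criterion for this, building on \cite{CH14,CH16,BCD,DFF}. It has three groups of hypotheses.
\begin{enumerate}
\item The jump density is log-concave and the interaction is convex. This provides a monotone coupling.
\item The jumps have exponential moments and one Gaussian tail, and meet further analytic conditions. This provides a strong (KMT) coupling with Brownian bridges.
\item The distance from the top curve to a fixed parabola is tight, uniformly over integer times.
\end{enumerate}
Whether some uniform parabolic shape is needed is left open in \cite[Remark 1.6]{DW}. Serio \cite{Ser} proved the analogous result for non-crossing walks on $\ZZ$. He also assumes log-concavity and a strong coupling, and allows an error $|n|^{\theta}$, $\theta<2$, around the parabola. There are further criteria for interlacing geometric walks \cite{Dim}, and for Bernoulli walks with the Hall--Littlewood interaction \cite{CD,ACH}, where a weak form of monotonicity survives. To our knowledge, all existing criteria of this type concern log-concave jumps. Log-concavity is also assumed in the universality theorem of \cite{DFW}, and it delimits the range of weights in the recent work \cite{LZ} on the six-vertex model.

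In this paper we remove the first two groups of hypotheses, and replace the third by superlinear decay.

\subsection{Main results}

\subsubsection{Tightness for general jump distributions}
We write $\ii ab=[a,b]\cap\ZZ$. Let $\XX$ be $\RR$ with Lebesgue measure or $\ZZ$ with counting measure, and let $G$ be a bounded probability density on $\XX$. If $\XX=\ZZ$, we suppose that $G$ is not supported on a coset of a proper subgroup. Let $H=(H_0,H_1)$ be a pair of functions from $\RR$ to $[0,\infty]$. An ensemble $(L_1,\dots,L_K)$ has the {\em partial $(H,G)$-Gibbs property} if its first $K-1$ curves are locally independent bridges with jump density $G$, reweighted by the product over $i$ and $j$ of
\[
\exp\big(-H_0(L_{i+1}(j)-L_i(j))-H_1(L_{i+1}(j+1)-L_i(j))\big).
\]
See Definition \ref{DefGibbs}. The setting of \cite{DW} has $\XX=\RR$, $G=e^{-H^{RW}}$ and $H_0=0$. That of \cite{Ser} has $\XX=\ZZ$, $H_0=\infty\cdot{\bf 1}_{(0,\infty)}$ and $H_1=0$.

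We fix $G$, $H$ and a slope $p\in\RR$. Let $\mathfrak L^N=(L^N_1,\dots,L^N_{K_N})$ be ensembles on $\ii{a_N}{b_N}$ with the partial $(H,G)$-Gibbs property, and let $T=T_N\in\NN$ be a horizontal scale.

\head{Assumption 1.} As $N\to\infty$, all of $T$, $K_N$, $-a_N/T$ and $b_N/T$ tend to infinity.

\head{Assumption 2.} There are a strictly increasing sequence $(t_n)_{n\in\ZZ}$, unbounded in both directions, and integers $s^N_n$ with $s_n^N/T\to t_n$, such that $Y^N_n=T^{-1/2}(L^N_1(s^N_n)-ps^N_n)$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item for each $n$, the sequence $(Y_n^N)_{N\ge1}$ is tight;
\item for each $c>0$, we have $\lim_{|n|\to\infty}\limsup_{N\to\infty}\PP(Y^N_n>-c|t_n|)=0$.
\end{enumerate}

\head{Assumption 3.} For $d=0,1$ the function $H_d$ is non-decreasing, and $x^2H_d(-x)\to0$ as $x\to\infty$. There are $d_*\in\{0,1\}$ and $y_0>0$ with $H_{d_*}(x+y_0)\ge H_{d_*}(x)+1$ for all $x\ge y_0$.

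\medskip
We interpolate the curves linearly and set
\[
\cL^N_i(t)=T^{-1/2}\big(L^N_i(tT)-ptT\big)\quad\text{for }i\le K_N,\ tT\in[a_N,b_N].
\]
We extend these functions to $\RR$ by constants and put $\cL_i^N=0$ for $i>K_N$. Then $\cL^N$ is a random element of $C(\NN\times\RR)$, with the topology of locally uniform convergence.

\begin{theorem}\label{Main}
Suppose that Assumptions 1, 2 and 3 hold.
\begin{enumerate}[label=(\roman*)]
\item There is $\theta\in\RR$ such that $e^{\theta x}G(x)$ is a multiple of a probability density with mean $p$ and variance $\sigma_p^2\in(0,\infty)$.
\item The sequence $\cL^N$ is tight.
\item If $\cL^\infty$ is a subsequential limit, then $\sigma_p^{-1}\cL^\infty$ has the Brownian Gibbs property.
\end{enumerate}
\end{theorem}

\begin{remark}
The growth condition in Assumption 3 holds for hard walls, and for every unbounded convex non-decreasing function. Taking $T=\lfloor N^\alpha\rfloor$ and $s_n^N=\lfloor nN^\alpha\rfloor$, we recover the tightness theorems of \cite{DW} and \cite{Ser}. Theorem \ref{Main} also allows multimodal jumps, gaps in the support and polynomial tails. Its setting includes the Gibbs property of six-vertex paths \cite[Proposition 2.1]{LZ} for weights $a\le c<b$, where log-concavity fails. We do not verify Assumption 2 for that model.
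\end{remark}

\begin{remark}
The proof has three ingredients. First, a bridge conditioned on the multiset of its increments is positively associated, by a theorem of Johnson, Leader and Long \cite{JLL} on random permutations. This bounds the top curve from above and leads to (i). Second, a bridge above any floor can be lifted by a large multiple of $\sqrt T$ at a bounded cost (Lemma \ref{Lift}). Third, once the curve $k-1$ has been lifted out of the way, the curve $k$ feels only a floor, and so it can be lifted in turn. The induction on the index of the curve, and resampling between first and last passage times, go back to \cite{CH14,CH16} and are also used in \cite{DW}.
\end{remark}

\subsubsection{Convergence to the Airy line ensemble}
Let $\mathcal A$ be the stationary Airy line ensemble of \cite{CH14}. For $\lambda,\sigma>0$ put $q=(\sqrt2\lambda/\sigma)^{1/3}$ and
\[
\mathcal S^{\lambda,\sigma}_i(t)=2^{-1/2}\sigma q^{-1}\mathcal A_i(q^2t)-\lambda t^2 .
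\]
Theorem \ref{Main} and \cite{AH} give the following universality statement.

\begin{theorem}\label{Airy}
Suppose that Assumptions 1 and 3 hold, and define $Y_n^N$ with $t_n=n$. Suppose that for some $\lambda>0$ and every $\epsilon>0$ there is $R$ such that
\begin{equation}\label{Par}
\sup_{n\in\ZZ}\limsup_{N\to\infty}\PP\big(|Y^N_n+\lambda n^2|>\epsilon n^2+R\big)\le\epsilon .
\end{equation}
Then the conclusions of Theorem \ref{Main} hold. Every subsequential limit has the law of $\mathcal S_i^{\lambda,\sigma_p}(t)+\mathfrak lt+\mathfrak c$, with $(\mathfrak l,\mathfrak c)$ independent of $\mathcal S^{\lambda,\sigma_p}$. In particular, the gaps $(\cL_i^N-\cL_{i+1}^N)_{i\ge1}$ converge weakly to those of $\mathcal S^{\lambda,\sigma_p}$. If also $Y_n^N\Rightarrow\mathcal S_1^{\lambda,\sigma_p}(n)$ for two values of $n$, then $\cL^N\Rightarrow\mathcal S^{\lambda,\sigma_p}$.
\end{theorem}

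\subsubsection{Sharpness of the assumptions}

\begin{proposition}\label{Sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G$ and $p$ satisfy (i) of Theorem \ref{Main}, and $H$ satisfies Assumption 3, then there are ensembles satisfying Assumptions 1 and 2.
\item For every $c>0$ there are ensembles satisfying Assumptions 1, 2(a) and 3 such that $\cL_1^N$ converges to a process with $\cL_1^\infty(t)/|t|\to-c$ as $|t|\to\infty$, while $\cL_2^N(1)\to-\infty$ in probability.
\item Part (iii) of Theorem \ref{Main} can fail if $H_0$ is not required to be non-decreasing.
\end{enumerate}
\end{proposition}

\begin{remark}
Thus (i) describes exactly the pairs $(G,p)$ for which the assumptions can be met, and no linear rate of decay suffices in Assumption 2(b). We do not claim that the two tail conditions on $H$ are optimal. The Hall--Littlewood interaction of \cite{CD,ACH} is not of the form treated here.
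\end{remark}

\subsection*{Outline}
Section \ref{S2} contains definitions and limit theorems for bridges. In Section \ref{S3} we deduce Theorems \ref{Main} and \ref{Airy} from three key lemmas. Section \ref{S4} reduces those lemmas to estimates on a single bridge, which are proved in Section \ref{S5}. Proposition \ref{Sharp} is proved in Section \ref{S6}.

\section{Gibbsian line ensembles}\label{S2}

\subsection{Discrete and Brownian Gibbs properties}
Let $a<b$ be integers and $x,y\in\XX$. The {\em mass} of a set $E$ of paths $S=(S_a,\dots,S_b)$ with $S_a=x$ and $S_b=y$ is
\[
\int{\bf 1}_E(S)\prod_{j=a}^{b-1}G(S_{j+1}-S_j)\prod_{a<j<b}dS_j .
\]
The total mass is the convolution $G^{*(b-a)}(y-x)$. When it is positive, we divide by it to obtain the law of the {\em bridge}, with expectation $\EE^{a,b,x,y}$. The increments of a bridge are exchangeable.

\begin{definition}\label{DefGibbs}
Let $L_1,\dots,L_K$ be random $\XX$-valued functions on an integer interval. Put $L_0=\infty$ and $H_d(-\infty)=0$. The ensemble has the {\em partial $(H,G)$-Gibbs property} if the following holds for all $1\le k_1\le k_2<K$ and all $a\le b-2$ in that interval. Given the values outside $\ii{k_1}{k_2}\times\ii{a+1}{b-1}$, the curves $L_{k_1},\dots,L_{k_2}$ on $\ii ab$ have the law of independent bridges, reweighted by
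\begin{equation}\label{Boltz}
\exp\Big(-\sum_{i=k_1-1}^{k_2}\sum_{d=0}^1\sum_{j=a}^{b-d}H_d\big(L_{i+1}(j+d)-L_i(j)\big)\Big)
\end{equation}
and normalized. We call this the {\em Gibbs law}. It is required to be well defined almost surely.
\end{definition}

A random element $\cL$ of $C(\NN\times\RR)$ has the {\em Brownian Gibbs property} \cite{CH14} if $\cL_1>\cL_2>\cdots$ and the following holds for all $k_1\le k_2$ and $a<b$. Given the values outside $\ii{k_1}{k_2}\times(a,b)$, the curves $\cL_{k_1},\dots,\cL_{k_2}$ on $[a,b]$ are independent Brownian bridges of variance one, conditioned to avoid each other, $\cL_{k_1-1}$ and $\cL_{k_2+1}$. Here $\cL_0=\infty$.

\subsection{Normalization}\label{Norm}
We will use three changes of variables.
\begin{enumerate}
\item {\em Centering.} Replacing $L_i(j)$ by $L_i(j)-pj$ shifts $G$ and $H_1$, and makes $p=0$.
\item {\em Tilting.} Replacing $G(x)$ by a probability density proportional to $e^{\theta x}G(x)$ changes no bridge law. It therefore preserves the Gibbs property.
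\item {\em Scaling.} Dividing all heights by $\sigma>0$ rescales $G$ and $H$.
\end{enumerate}
Assumption 3 is preserved, with a new $y_0$. In the lattice case the heights at time $j$ then lie in $\sigma^{-1}(\ZZ-pj)$, where we give each point the measure $\sigma^{-1}$. Heights and displacements are always understood to lie in the appropriate lattice.

A tilted density need not be bounded, but it has the form
\begin{equation}\label{Tilt}
G(x)=e^{\theta x-\Lambda}\bar G(x),\qquad \theta,\Lambda\in\RR,\quad \bar G\text{ a bounded probability density}.
\end{equation}
All jump densities below have this form. We call $G$ {\em standard} if it also has mean zero and variance one. Finally, iterating the inequality in Assumption 3 gives
\begin{equation}\label{Growth}
H_{d_*}(z+y)\ge H_{d_*}(z)+y/y_0-2\qquad\text{for }z,y\ge0 .
\end{equation}

\subsection{Limit theorems for bridges}
Let $\varphi$ be the standard normal density. Given $R>0$, call a block of consecutive steps {\em tame} if at least two of them lie in $[-R,R]$. Let $G^{*n}_{\rm tame}(x)$ be the mass of the paths from $(0,0)$ to $(n,x)$ whose $n$ steps form a tame block. This notion serves only to handle unbounded tilts. Part (c) of the next lemma is a version of the invariance principle of Liggett \cite{Lig}.

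\begin{lemma}\label{LLT}
Let $G$ be standard and $\gamma\ge1$. The following hold for $R$ large enough.
\begin{enumerate}[label=(\alph*)]
\item $\sup_x|\sqrt n\,G_{\rm tame}^{*n}(x)-\varphi(x/\sqrt n)|\to0$ as $n\to\infty$.
\item Let $n$ be large, $n\le m\le\gamma n$ and $|x|\le n$. The paths from $(0,0)$ to $(m,x)$ in which a given block of $n$ steps is not tame have mass at most $e^{-n}$.
\item If $x_n/\sqrt n\to x$, then $\sqrt n\,G^{*n}(x_n)\to\varphi(x)$. The diffusively rescaled bridge from $(0,0)$ to $(n,x_n)$ converges weakly to the Brownian bridge from $(0,0)$ to $(1,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $G_{\rm in}=G{\bf 1}_{[-R,R]}$, $G_{\rm out}=G-G_{\rm in}$ and $\eta=\int G_{\rm out}<1$. Summing over the position $i$ of the second step in $[-R,R]$ gives
\[
G_{\rm tame}^{*n}=\sum_{i=2}^n(i-1)\,G_{\rm out}^{*(i-2)}*G_{\rm in}^{*2}*G^{*(n-i)} .
\]
The function $f=G_{\rm in}^{*2}$ is continuous and compactly supported. For such $f$, the local limit theorems of Gnedenko \cite[\S49]{GK} (lattice case) and Stone \cite{Sto} (non-lattice case) give
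\[
\sup_x\Big|\sqrt m\,(f*G^{*m})(x)-\varphi(x/\sqrt m)\int f\Big|\to0 .
\]
So $\sqrt n$ times the $i$-th term is $(i-1)\eta^{i-2}(1-\eta)^2\varphi(x/\sqrt n)+o(1)$, uniformly in $x$. It is also at most $Ci^{3/2}\eta^{i-2}$, since $n/(n-i+1)\le i$. As $\sum_{i\ge2}(i-1)\eta^{i-2}(1-\eta)^2=1$, dominated convergence proves (a).

(b) By \eqref{Tilt}, the mass is $e^{\theta x-m\Lambda}$ times the corresponding mass for $\bar G$. Bound the factor of one step in the block by $\|\bar G\|_\infty$, and integrate the other steps freely. With $\bar\eta=\int_{|z|>R}\bar G$, this gives the bound $e^{(|\theta|+\gamma|\Lambda|)n}\|\bar G\|_\infty\, n\bar\eta^{\,n-2}$. It remains to take $R$ large.

(c) The first claim follows from (a) and (b). Fix $u<1$ and let $m=\lceil un\rceil$. The first $m$ steps of the bridge have density $G^{*(n-m)}(x_n-S_m)/G^{*n}(x_n)$ with respect to the free walk. As a function of $S_m/\sqrt n$, it converges locally uniformly to the corresponding Brownian density, and both have total integral one. Donsker's theorem now gives convergence on $[0,u]$. Time reversal gives tightness on $[1-u,1]$.
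\end{proof}

The next lemma is proved as in \cite{DW}, with Lemma \ref{LLT}(c) in place of the strong coupling.

\begin{lemma}\label{Avoid}
Let $G$ be standard and let $H$ satisfy Assumption 3. Fix reals $a<b$, $x_1>\dots>x_k$ and $y_1>\dots>y_k$. Let $g$ be a continuous function on $\RR$ with $g(a)<x_k$ and $g(b)<y_k$, or let $g\equiv-\infty$. Consider boundary data for the curves $1,\dots,k$ on $\ii{\lfloor aT\rfloor}{\lceil bT\rceil}$. Suppose that, after diffusive rescaling, the endpoints converge to $\vec x,\vec y$ and the curve $k+1$ converges uniformly to $g$ as $T\to\infty$. Then the Gibbs law is well defined for large $T$. After rescaling, it converges weakly to the law of Brownian bridges on $[a,b]$ from $\vec x$ to $\vec y$, conditioned to avoid each other and $g$.
\end{lemma}

\begin{proof}
By Lemma \ref{LLT}(c) and Skorokhod's theorem, we may assume that the rescaled free bridges converge almost surely to independent Brownian bridges $B_1,\dots,B_k$. If $B_1>\dots>B_k>g$ on $[a,b]$, then for some $\delta>0$ the weight \eqref{Boltz} is eventually at least $\exp(-CT(H_0+H_1)(-\delta\sqrt T))$, which tends to one. If two neighbors cross strictly, the weight is eventually at most $\exp(-H_{d_*}(\delta\sqrt T))$, which tends to zero. Touching without crossing has probability zero, and avoidance has positive probability \cite[Corollaries 2.9 and 2.10]{CH14}. We conclude by bounded convergence.
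\end{proof}

\section{Tightness of $(H,G)$-Gibbsian line ensembles}\label{S3}

\subsection{Proof of Theorem \ref{Main}}
Here and in Section \ref{S4}, Assumptions 1, 2 and 3 are in force and the ensembles are centered, so that $p=0$. We write $L_k=L_k^N$ and $\mathcal G_k=\sigma(L_k,L_{k+1},\dots)$, and $I_r=\ii{-rT}{rT}$ for $r\in\NN$. We consider five statements about the $k$-th curve.

\begin{itemize}[leftmargin=17mm]
\item[$\mathsf{Top}_k$:] For every $r$, $\lim_{M\to\infty}\limsup_N\PP(\max_{I_r}L_k\ge M\sqrt T)=0$.
\item[$\mathsf{Bot}_k$:] For every $r$ and $\epsilon>0$ there are $r'>r$ and $M$ such that, for both signs,
\[
\limsup_N\PP\Big(\max_{rT\le\pm j\le r'T}L_k(j)<-M\sqrt T\Big)\le\epsilon .
\]
\item[$\mathsf{Lift}_k$:] For every $r$, $A$ and $\epsilon>0$ there are $C$ and $N_0$ such that, for $N\ge N_0$ and all $B\in\mathcal G_{k+1}$,
\[
\PP(B)\le\epsilon+C\,\PP\Big(B\cap\Big\{\min_{I_r}L_k\ge A\sqrt T\Big\}\Big).
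\]
\item[$\mathsf{Sep}_k$:] For every $t\in\RR$, with $j=\lfloor tT\rfloor$,
\[
\lim_{\delta\downarrow0}\limsup_N\PP\big(L_k(j)-L_{k+1}(j+d_*)\le\delta\sqrt T\big)=0 .
\]
\item[$\mathsf{Tight}_k$:] The sequence $\cL_k^N$ is tight in $C(\RR)$.
\end{itemize}

The following three key lemmas are proved in Section \ref{S4}.

\begin{lemma}\label{K1}
Both $\mathsf{Top}_1$ and part (i) of Theorem \ref{Main} hold.
\end{lemma}

\begin{lemma}\label{K2}
Let $G$ be standard and $k\ge1$. If $\mathsf{Lift}_{k-1}$, $\mathsf{Top}_k$ and $\mathsf{Bot}_k$ hold, then so do $\mathsf{Lift}_k$, $\mathsf{Tight}_k$, $\mathsf{Top}_{k+1}$ and $\mathsf{Sep}_k$.
\end{lemma}

\begin{lemma}\label{K3}
Let $G$ be standard and $k\ge1$. If $\mathsf{Tight}_i$ and $\mathsf{Sep}_i$ hold for all $i\le k$, then $\mathsf{Bot}_{k+1}$ holds.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (i) is contained in Lemma \ref{K1}. By tilting and scaling, we may now assume that $G$ is standard.

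\head{Step 1.} We prove (ii). The statement $\mathsf{Lift}_0$ is trivial because $L_0=\infty$. Lemma \ref{K1} gives $\mathsf{Top}_1$, and Assumption 2(a) gives $\mathsf{Bot}_1$. Applying Lemmas \ref{K2} and \ref{K3} alternately, we obtain all five statements for every $k$. Since each curve is tight, so is $\cL^N$.

\head{Step 2.} We prove (iii). Passing to a subsequence and using Skorokhod's theorem, assume that $\cL^N\to\cL^\infty$ almost surely. By the statements $\mathsf{Sep}_i$, the curves of $\cL^\infty$ are almost surely strictly ordered at each fixed time.

Fix $k$ and $a<b$. Let $\Phi$ be a bounded continuous function of the restriction to $\ii1k\times[a,b]$. Let $\Psi$ be a bounded continuous function of finitely many values outside that set. For large $N$ the Gibbs property gives $\EE[\Phi(\cL^N)\Psi(\cL^N)]=\EE[\Phi_N\Psi(\cL^N)]$, where $\Phi_N$ is the mean of $\Phi$ under the Gibbs law of the curves $1,\dots,k$ on $\ii{\lfloor aT\rfloor}{\lceil bT\rceil}$. By Lemma \ref{Avoid}, $\Phi_N$ converges almost surely to the mean $\Phi_\infty$ of $\Phi$ for avoiding Brownian bridges with the boundary data of $\cL^\infty$. Hence
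\[
\EE[\Phi(\cL^\infty)\Psi(\cL^\infty)]=\EE[\Phi_\infty\Psi(\cL^\infty)] .
\]
The functions $\Psi$ are closed under products. By continuity of the curves, they generate the $\sigma$-algebra of the values outside $\ii1k\times(a,b)$. This proves the resampling property for $k_1=1$, and shows that the curves never meet. The case $k_1>1$ follows by conditioning the avoiding bridges on their first $k_1-1$ curves.
\end{proof}

\subsection{Proof of Theorem \ref{Airy}}
We use the main theorem of \cite{AH}, which after Brownian scaling reads as follows. Suppose that $\sigma^{-1}\cL$ has the Brownian Gibbs property, and that for every $\epsilon>0$ there is $R$ with
\begin{equation}\label{AH}
\PP\big(|\cL_1(t)+\lambda t^2|>\epsilon t^2+R\big)\le\epsilon\qquad\text{for all }t\in\RR .
\end{equation}
Then $\cL$ has the law of $\mathcal S^{\lambda,\sigma}$ plus an independent affine function.

Condition \eqref{Par} implies Assumption 2, so Theorem \ref{Main} applies. Any subsequential limit $\cL$ satisfies \eqref{AH} at integer times. Now let $t\in[n,n+1]$ and $\vartheta=1/(n+2-t)\in[1/2,1]$. Given its endpoints on an interval, $\cL_1$ stochastically dominates a free Brownian bridge \cite[Lemma 2.6]{CH14}. Hence there is $R'$, independent of $t$, such that with probability at least $1-2\epsilon$,
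\[
\cL_1(t)\ge\min(\cL_1(n),\cL_1(n+1))-R',\qquad \cL_1(n+1)\ge\vartheta\cL_1(t)+(1-\vartheta)\cL_1(n+2)-R' .
\]
Combine these with the bounds at $n$, $n+1$ and $n+2$. With probability at least $1-5\epsilon$ we get $|\cL_1(t)+\lambda t^2|\le C(\epsilon t^2+|t|)+R''$, where $C$ depends only on $\lambda$ and $R''$ does not depend on $t$. As $|t|\le\epsilon t^2+1/\epsilon$, this proves \eqref{AH} and identifies $\cL$. The gaps do not depend on the affine shift, so they converge along the full sequence.

If $\cL_1(n)$ has the law of $\mathcal S_1^{\lambda,\sigma_p}(n)$, then by independence the characteristic function of $\mathfrak ln+\mathfrak c$ equals one near the origin. Thus $\mathfrak ln+\mathfrak c=0$ almost surely. Two such values of $n$ give $\mathfrak l=\mathfrak c=0$. \qed

\section{Proof of the three key lemmas}\label{S4}

A {\em floor weight} on $\ii ab$ is a function $W(S)=\prod_{a<j<b}w_j(S_j)$, where each $w_j:\RR\to[0,1]$ is non-decreasing. The Gibbs law of the single curve $L_k$ on $\ii ab$ is a bridge reweighted by $WW^{\rm ceil}$, where $W$ is the floor weight with
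\begin{equation}\label{wj}
w_j(z)=e^{-\sum_dH_d(L_{k+1}(j+d)-z)},\qquad\text{and}\qquad W^{\rm ceil}(S)=\prod_{a<j<b}e^{-\sum_dH_d(S_j-L_{k-1}(j-d))}.
\end{equation}
For $k=1$ we have $W^{\rm ceil}=1$.

\subsection{Proof of Lemma \ref{K1}}
We need two estimates, proved in Section \ref{S5}. Both apply whenever the bridge in question is defined.

\begin{lemma}\label{Chord}
Let $\delta\in(0,1/2]$ and $c=\delta^6/64$. Let $a<m<b$ satisfy $\vartheta:=\frac{m-a}{b-a}\in[\delta,1-\delta]$, and put $V=\sum_{j=a}^{b-1}\big(S_{j+1}-S_j-\frac{y-x}{b-a}\big)^2$. For every floor weight $W$ and every $v\ge0$,
\[
\EE^{a,b,x,y}\big[W;\ S_m\ge(1-\vartheta)x+\vartheta y+c\sqrt v\big]\ge c\,\EE^{a,b,x,y}[W;\ V\ge v].
\]
\end{lemma}

\begin{lemma}\label{Cond}
Suppose that $G$ charges both $(-\infty,0)$ and $(0,\infty)$, and that $\int e^{\theta x}G(x)dx\ge1$ for all $\theta\in\RR$. Suppose that $G$ has an infinite second moment or a non-zero mean. For every $M\ge1$ there is $c>0$ with the following property. If $n=\lfloor(b-a)/4\rfloor$ is large and $|x|,|y|\le M\sqrt n$, then for every floor weight $W$,
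\[
\EE^{a,b,x,y}\Big[W;\ \max S\le M\sqrt n,\ \sum_{j=a}^{b-1}(S_{j+1}-S_j)^2\le Mn\Big]\le e^{-cn}\,\EE^{a,b,x,y}[W].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{K1}]
{\bf Step 1.} We prove $\mathsf{Top}_1$. Fix $r$, choose $n$ with $t_n>r$, and put $m=s_n^N$ and $b=s_{n+1}^N$. There is $\delta>0$ such that $\frac{m-a}{b-a}\in[\delta,1-\delta]$ for all large $N$ and all $a\in I_r$. Let $E_a$ be the event that $a$ is the first point of $I_r$ with $L_1(a)\ge M\sqrt T$, and that $Y_{n+1}^N\ge-\delta M/2$. It is determined by the values outside $\{1\}\times\ii{a+1}{b-1}$. On $E_a$, the chord of $L_1$ over $[a,b]$ has height at least $\delta M\sqrt T/2$ at $m$. The Gibbs property and Lemma \ref{Chord} with $v=0$ give $c\,\PP(E_a)\le\PP(E_a,\,Y_n^N\ge\delta M/2)$. Summing over $a$, we get
\[
\PP\Big(\max_{I_r}L_1\ge M\sqrt T\Big)\le\PP(Y_{n+1}^N<-\delta M/2)+c^{-1}\PP(Y_n^N\ge\delta M/2).
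\]
Assumption 2(a) now yields $\mathsf{Top}_1$.

\head{Step 2.} We choose the tilt. If $G$ did not charge $(0,\infty)$, then $L_1$ would be almost surely non-increasing. Then $Y_{-n}^N\ge Y_0^N$ for each $n\ge0$ and large $N$, contrary to Assumption 2. In the same way, $G$ charges $(-\infty,0)$. So $\theta\mapsto\int e^{\theta x}G(x)dx$ tends to infinity as $|\theta|\to\infty$. This function is lower semicontinuous by Fatou's lemma, and equals one at zero. It therefore has a minimizer, and we tilt $G$ by it. After this, $\int e^{\theta x}G(x)dx\ge1$ for all $\theta$.

\head{Step 3.} We show that the tilted density has mean zero and finite variance. Let $(a,m,b)=(s_0^N,s_1^N,s_2^N)$, and let $V$ be as in Lemma \ref{Chord} for the path $L_1$. For some $c>0$, all large $N$ and all $v\ge0$, that lemma gives
\[
c\,\PP(V\ge vT)\le\PP\big(|Y_0^N|+|Y_1^N|+|Y_2^N|\ge c\sqrt v\big).
\]
Thus $V/T$ is tight. The sum of the squared increments of $L_1$ on $\ii ab$ equals $V+(L_1(b)-L_1(a))^2/(b-a)$, and $n=\lfloor(b-a)/4\rfloor$ is of order $T$. Together with Step 1, this provides $M$ such that, for large $N$ and with probability at least $1/2$,
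\[
|L_1(a)|,\ |L_1(b)|,\ \max_{\ii ab}L_1\le M\sqrt n\qquad\text{and}\qquad\sum_{j=a}^{b-1}(L_1(j+1)-L_1(j))^2\le Mn .
\]
If our claim failed, the Gibbs property and Lemma \ref{Cond} would bound this probability by $e^{-cn}$, a contradiction. The variance is positive by Step 2.
\end{proof}

\subsection{Proof of Lemma \ref{K2}}
For a Borel set $F\subset\RR^{I_r}$ define
\[
\|F\|=\sup_u\PP\big(S|_{I_r}\in F\big),
\]
where $S$ is the free walk with jump density $G$, started from height $u$ at time $-(r+1)T$. The following is our main estimate. It is proved in Section \ref{SLift}.

\begin{lemma}\label{Lift}
Let $G$ be standard. Let $r,r'\in\NN$ with $r'>r+3$, and let $A\ge M\ge1$. There are $C$, $D$ and $T_0$ such that the following holds for $T\ge T_0$. If $-a,b\in\ii{(r+3)T}{r'T}$ and $|x|,|y|\le M\sqrt T$, then for every floor weight $W$ and every $F$,
\begin{multline*}
\EE^{a,b,x,y}\big[W;\ \max S\le M\sqrt T,\ S|_{I_r}\in F\big]\\
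\le C\big(\|F\|+T^{-1}\big)\,\EE^{a,b,x,y}\Big[W;\ \max S\le D\sqrt T,\ \min_{I_r}S\ge A\sqrt T\Big].
\end{multline*}
\end{lemma}

\begin{remark}
The paths on the left need no lower bound, and the constants do not depend on the floor. The upper bound $D\sqrt T$ on the right is what lets us ignore a distant ceiling.
\end{remark}

\begin{proof}[Proof of Lemma \ref{K2}]
{\bf Step 1.} We state one inequality from which all four conclusions follow. Fix $r\in\NN$ and $\epsilon>0$. Let $\mathsf{Good}\in\mathcal G_k$ be the event that $\max_{I_{r'}}L_k\le M\sqrt T$, and that $L_k\ge-M\sqrt T$ at some point of each of
\[
J^-=\ii{-r'T}{-(r+3)T},\qquad J^+=\ii{(r+3)T}{r'T}.
\]
By $\mathsf{Bot}_k$ and $\mathsf{Top}_k$, we can choose $r'$ and $M\ge1$ so that $\PP(\mathsf{Good})\ge1-\epsilon$ for large $N$. Fix $A\ge M+1$.

Let $B\in\mathcal G_{k+1}$, and let $F\subset\RR^{I_r}$ be a set depending measurably on $L_{k+1}$. Let $\beta$ and $\rho$ be numbers such that, for every value of $L_{k+1}$, we have $\|F\|\le\beta$ and
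\begin{equation}\label{rho}
\prod_{j\in I_r}w_j(S_j)\le\rho\prod_{j\in I_r}w_j(A\sqrt T)\qquad\text{whenever }S\in F\text{ and }\max S\le M\sqrt T .
\end{equation}
Here $w_j$ is as in \eqref{wj}. The choices $\beta=1$ and $\rho=1$ are always allowed. We claim that for $N\ge N_0$,
\begin{equation}\label{Master}
\PP\big(B,\ L_k|_{I_r}\in F\big)\le2\epsilon+C'\rho\,(\beta+T^{-1})\,\PP\Big(B,\ \min_{I_r}L_k\ge A\sqrt T\Big),
\end{equation}
where $C'$ and $N_0$ do not depend on $B$, $F$, $\beta$ or $\rho$.

\head{Step 2.} We prove \eqref{Master}. Take $C$ and $D$ from Lemma \ref{Lift}, and let $\mathsf{High}=\{\min_{I_{r'}}L_{k-1}\ge(D+1)\sqrt T\}$. The event $E=B\cap\{L_k|_{I_r}\in F\}$ lies in $\mathcal G_k$. Applying $\mathsf{Lift}_{k-1}$ to $E\cap\mathsf{Good}$, we get
\begin{equation}\label{UseLift}
\PP(E)\le2\epsilon+C_1\PP(E\cap\mathsf{Good}\cap\mathsf{High}).
\end{equation}
Let $Q_{a,b}$ be the event that $a$ is the first point of $J^-$ and $b$ the last point of $J^+$ where $L_k\ge-M\sqrt T$, and that $L_k(a),L_k(b)\le M\sqrt T$. These events are disjoint and cover $\mathsf{Good}$. Let $\mathcal F_{a,b}$ be generated by the values outside $\{k\}\times\ii{a+1}{b-1}$. Then $Q_{a,b}$, $B$, $\mathsf{High}$ and $F$ are all determined by $\mathcal F_{a,b}$.

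We work on $Q_{a,b}\cap\mathsf{High}$, and write $\EE'$ for $\EE^{a,b,L_k(a),L_k(b)}$. Let $\mathsf{Low}$ and $\mathsf{Up}$ be the path events on the left and right sides of the inequality in Lemma \ref{Lift}. Let $W^{\rm out}$ be the floor weight obtained from $W$ by omitting the factors with $j\in I_r$, and put $\omega=\prod_{j\in I_r}w_j(A\sqrt T)$. Then
\[
\EE'[WW^{\rm ceil};\mathsf{Low}]\le\rho\,\omega\,\EE'[W^{\rm out};\mathsf{Low}]\le C\rho(\beta+T^{-1})\,\omega\,\EE'[W^{\rm out};\mathsf{Up}],
\]
by \eqref{rho} and Lemma \ref{Lift}. On $\mathsf{Up}$ we have $\omega W^{\rm out}\le W$. By Assumption 3 we also have there, for large $N$,
\[
W^{\rm ceil}\ge\exp\big(-2r'T(H_0+H_1)(-\sqrt T)\big)\ge1/2 .
\]
Dividing by $\EE'[WW^{\rm ceil}]$ and using the Gibbs property, we obtain on $Q_{a,b}\cap\mathsf{High}$ that
\[
\PP\big(L_k|_{\ii ab}\in\mathsf{Low}\mid\mathcal F_{a,b}\big)\le2C\rho(\beta+T^{-1})\,\PP\Big(\min_{I_r}L_k\ge A\sqrt T\ \Big|\ \mathcal F_{a,b}\Big).
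\]
Integrate this over $B\cap\mathsf{High}\cap Q_{a,b}$ and sum over $a$ and $b$. With \eqref{UseLift}, this proves \eqref{Master} for $C'=2CC_1$.

\head{Step 3.} We deduce the four statements. Taking $F=\RR^{I_r}$ gives $\mathsf{Lift}_k$ for all large $A$, and hence for all $A$. From now on $B$ is the whole space and $A=M+1$. We use throughout that $\epsilon$ is arbitrary.

Let $F$ consist of the paths that oscillate by more than $\eta\sqrt T$ on some interval of length $\delta T$. Donsker's theorem gives $\lim_{\delta\downarrow0}\limsup_N\|F\|=0$ for each $\eta>0$. By \eqref{Master}, the curves $\cL_k^N$ are asymptotically equicontinuous in probability on every compact interval. On $\mathsf{Good}$ we have $|\cL_k^N|\le M$ somewhere in $[-r',r']$. These two facts give $\mathsf{Tight}_k$.

Next fix $\delta\in(0,1]$. Let $F$ consist of the paths with $S_j\le L_{k+1}(j+d_*)-\delta\sqrt T$ for some $j\in I_r$. For such $j$, if $S_j\le M\sqrt T$, then \eqref{Growth} gives
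\[
w_j(S_j)\le e^{2-\delta\sqrt T/y_0}\,w_j(S_j+\delta\sqrt T)\le e^{2-\delta\sqrt T/y_0}\,w_j(A\sqrt T).
\]
So \eqref{rho} holds with $\rho=e^{2-\delta\sqrt T/y_0}$, and \eqref{Master} shows that
\begin{equation}\label{Order}
\lim_{N\to\infty}\PP\big(L_{k+1}(j+d_*)\ge L_k(j)+\delta\sqrt T\text{ for some }j\in I_r\big)=0 .
\end{equation}
Since $r$ is arbitrary, \eqref{Order} and $\mathsf{Top}_k$ give $\mathsf{Top}_{k+1}$.

Finally, let $j=\lfloor tT\rfloor$ and $r>|t|$, and take $F=\{|S_j-L_{k+1}(j+d_*)|\le\delta\sqrt T\}$. The walk in the definition of $\|F\|$ makes at least $T$ steps before time $j$. The central limit theorem therefore gives $\|F\|\le\delta+o(1)$, uniformly in $L_{k+1}$. Now \eqref{Master} and \eqref{Order} give $\mathsf{Sep}_k$.
\end{proof}

\subsection{Proof of Lemma \ref{K3}}
Suppose that $\mathsf{Bot}_{k+1}$ fails. We treat the sign $+$, the other case being symmetric. There are then $r\in\NN$, $\epsilon>0$ and sequences $r_N,M_N\to\infty$ such that, along a subsequence, the events
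\[
E_N=\Big\{\max_{rT\le j\le r_NT}L_{k+1}(j)<-M_N\sqrt T\Big\}
\]
have probability at least $\epsilon$. Along a further subsequence, $(\cL_1^N,\dots,\cL_k^N,{\bf 1}_{E_N})$ converges weakly to some $(\cL_1,\dots,\cL_k,{\bf 1}_E)$ with $\PP(E)\ge\epsilon$. By the statements $\mathsf{Sep}_i$, we have $\cL_1>\dots>\cL_k$ almost surely at each fixed time. Put $\Sigma=\cL_1+\dots+\cL_k$, and for $t>r+1$ put
\[
X_t=\Sigma(r+1)-\Sigma(r)-\frac{\Sigma(t)-\Sigma(r)}{t-r}.
\]

The sum of $k$ independent Brownian bridges is independent of their differences. Hence, for $k$ avoiding Brownian bridges on $[r,t]$ with no floor, the statistic $X_t$ is centered Gaussian with variance $k\frac{t-r-1}{t-r}\le k$, whatever the endpoints.

Now resample $L_1,\dots,L_k$ on $\ii{rT}{\lceil tT\rceil}$, which does not affect $E_N$. Lemma \ref{Avoid} with $g\equiv-\infty$ holds for every sequence of boundary data. The convergence in it is thus uniform over floors below $-M_N\sqrt T$, and over rescaled endpoints in compact sets of strictly ordered vectors. It follows that $X_t$ has the above Gaussian law under $\PP(\cdot\mid E)$.

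Consequently $\Sigma(t)/t$ stays tight under $\PP(\cdot\mid E)$ as $t\to\infty$. On the other hand, $\Sigma(t_n)\le k\cL_1(t_n)$, and $\cL_1(t_n)/t_n\to-\infty$ in probability by Assumption 2(b). This is a contradiction. \qed

\section{Estimates on a single random walk bridge}\label{S5}

\subsection{Proof of Lemma \ref{Chord}}
Call a set of permutations of $\ii1n$ an {\em up-set} if it is closed under exchanging $\pi(i)$ and $\pi(j)$ whenever $i<j$ and $\pi(i)>\pi(j)$. By \cite[Theorem 1]{JLL}, any two up-sets are positively correlated under the uniform measure.

Let $n=b-a$, and condition the bridge on its ordered increments $\xi_1\ge\dots\ge\xi_n$. This fixes $V$. By exchangeability, the steps are $\xi_{\pi(1)},\dots,\xi_{\pi(n)}$ for a uniform permutation $\pi$. An exchange as above moves a larger step to an earlier position, so it raises the path. Put $Z=S_m-(1-\vartheta)x-\vartheta y$. Then $\{Z\ge c\sqrt V\}$ and all the sets $\{W>u\}$ are up-sets, and so
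\[
\EE_\pi[W;\ Z\ge c\sqrt V]\ge\EE_\pi[W]\,\PP_\pi(Z\ge c\sqrt V).
\]
It suffices to show that the last probability is at least $c$, for we can then integrate over $\{V\ge v\}$.

We may assume that $V>0$. The variable $Z$ is a sum of $\vartheta n$ samples, drawn without replacement from $n$ numbers with sum zero and sum of squares $V$. Thus $\EE_\pi Z=0$ and
\[
\EE_\pi Z^2=\tfrac n{n-1}\vartheta(1-\vartheta)V\in[\delta^2V,V].
\]
Sampling with replacement can only increase the mean of a convex function of the sum \cite[Theorem 4]{Hoe}. This gives $\EE_\pi Z^4\le\vartheta V^2+3\vartheta^2V^2\le4V^2$. By H\"older's inequality,
\[
\EE_\pi Z_+=\tfrac12\EE_\pi|Z|\ge\tfrac12(\EE_\pi Z^2)^{3/2}(\EE_\pi Z^4)^{-1/2}\ge\delta^3\sqrt V/4 .
\]
The Paley--Zygmund inequality yields $\PP_\pi(Z\ge\delta^3\sqrt V/8)\ge\delta^6/64=c$. As $c\le\delta^3/8$, the proof is complete. \qed

\subsection{Reduction to hard floors}\label{Hard}
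The proofs of Lemmas \ref{Cond} and \ref{Lift} begin in the same way. In the second case we put $n=T$.

Both inequalities are linear in $W$. We have $w_j(z)=\int_0^1{\bf 1}\{w_j(z)>s\}ds$. Up to a null set of heights, $\{w_j>s\}$ has the form $\{z\ge g(j)\}$ with $g(j)\in[-\infty,\infty]$. So every floor weight is a mixture of indicators ${\bf 1}\{S_j\ge g(j)\text{ for }a<j<b\}$, and we may assume that $W$ is such an indicator. We may also assume that $g\le M\sqrt n$, since otherwise the left side vanishes.

Put $g(a)=x$ and $g(b)=y$. Let $a'$ and $b'$ be maximizers over $\ii ab$ of
\[
g(j)-2M(j-a)/\sqrt n\qquad\text{and}\qquad g(j)-2M(b-j)/\sqrt n,
\]
respectively. Comparison with $j=a$ and $j=b$ shows that $a'\le a+n$, $b'\ge b-n$ and $g(a'),g(b')\ge-M\sqrt n$.

Now freeze the path on $\ii a{a'}\cup\ii{b'}b$. Only frozen parts lying between $g$ and $M\sqrt n$ contribute to the left side. For these, $u=S_{a'}$ and $v=S_{b'}$ satisfy $|u|,|v|\le M\sqrt n$, and
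\begin{equation}\label{Tent}
g(j)\le\min\Big(M\sqrt n,\ u+\frac{2M(j-a')}{\sqrt n},\ v+\frac{2M(b'-j)}{\sqrt n}\Big)\qquad\text{for }j\in\ii{a'}{b'}.
\end{equation}
It is therefore enough to compare masses of paths from $(a',u)$ to $(b',v)$, uniformly over such data. We call these {\em inner paths}.

\subsection{Proof of Lemma \ref{Cond}}
We show that the inner paths whose squared steps sum to at most $Mn$ have mass at most $e^{-2cn}$, and that the inner paths above $g$ have mass at least $e^{-cn}$.

\head{Step 1.} We prove the upper bound. Let $\ell=b'-a'-1\ge n$. The last step has size at most $\sqrt{Mn}$, so by \eqref{Tilt} its factor is at most $e^{O(\sqrt n)}$. The mass is thus at most
\[
e^{O(\sqrt n)}\,\PP\Big(\sum_{i=1}^\ell\xi_i^2\le Mn,\ \Big|\sum_{i=1}^\ell\xi_i\Big|\le3M\sqrt n\Big),
\]
where the $\xi_i$ are independent with density $G$. If $\EE\xi_1^2=\infty$, choose $R$ with $\EE[\xi_1^2\wedge R]>M$. The event implies $\sum(\xi_i^2\wedge R)\le M\ell$. If instead $\EE\xi_1^2<\infty$ and $\EE\xi_1\ne0$, put $\hat\xi_i=\xi_i{\bf 1}\{|\xi_i|\le R\}$ and choose $R$ with $|\EE\hat\xi_1|>2M/R$. The event implies $|\sum\hat\xi_i|\le3M\sqrt n+M\ell/R$. In both cases, Hoeffding's inequality for bounded variables shows that the probability is exponentially small in $n$. This determines $c$.

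\head{Step 2.} We claim that for every $\delta>0$ and all large $n$,
\begin{equation}\label{Cramer}
G^{*\ell}(z)\ge e^{-4\delta n}\qquad\text{for }n\le\ell\le3n,\ |z|\le9M\sqrt n .
\end{equation}
We use the truncation from the proof of Cram\'er's theorem. Let $\psi_R(\theta)=\int_{[-R,R]}e^{\theta x}G(x)dx$. For large $R$ this smooth function tends to infinity as $|\theta|\to\infty$. The compact sets $\{\psi_R\le e^{-\delta}\}$ decrease in $R$, and their intersection is empty by hypothesis. So they are empty for large $R$.

Fix such an $R$, in the lattice case large enough that the truncation keeps the span of $G$. Let $\theta_R$ minimize $\psi_R$. The density $\hat G(x)=e^{\theta_Rx}G(x){\bf 1}_{[-R,R]}(x)/\psi_R(\theta_R)$ is bounded, with mean zero and finite positive variance. Moreover, $G^{*\ell}(z)\ge e^{-\delta\ell-\theta_Rz}\hat G^{*\ell}(z)$. Lemma \ref{LLT}(c), applied to a rescaling of $\hat G$, proves \eqref{Cramer}.

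\head{Step 3.} We prove the lower bound. Put $m=a+2n$, so that $n_1=m-a'$ and $n_2=b'-m$ lie in $[n,3n]$. If $z\ge7M\sqrt n$, then by \eqref{Tent} the chords from $(m,z)$ to $(a',u)$ and to $(b',v)$ lie weakly above $g$. For any path, some cyclic shift of its steps stays weakly above its chord. By exchangeability, a bridge of length $n_i$ does so with probability at least $1/n_i$. The inner paths above $g$ therefore have mass at least
\[
\frac1{n_1n_2}\int_{[7M\sqrt n,\,8M\sqrt n]}G^{*n_1}(z-u)\,G^{*n_2}(v-z)\,dz\ge e^{-9\delta n}
\]
for large $n$. Taking $\delta=c/9$ completes the proof. \qed

\subsection{Proof of Lemma \ref{Lift}}\label{SLift}
We first treat a walk with a free end. We use the Harris inequality \cite{Har}: increasing events in independent real variables are positively correlated. For an earlier use of positive correlation for walks above a moving boundary, see \cite{DSW}.

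\begin{lemma}\label{Free}
Let $S$ be a random walk from zero whose steps have mean zero and variance one. For all $\kappa,A>0$ there are $c,D>0$ such that the following holds for large $n$. If $g(j)\le\kappa j/\sqrt n$ for $j\in\ii1n$, and $E=\{S\ge g\text{ on }\ii1n\}$, then
\[
\PP(E)\ge cn^{-3/4}\qquad\text{and}\qquad\PP\Big(E,\ S_n\ge A\sqrt n,\ \max_{j\le n}S_j\le D\sqrt n\Big)\ge c\,\PP(E).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $q(s)=\PP(S_j\ge\kappa j/\sqrt n\text{ for all }j\in\ii sn)$. We claim that for some $c_0>0$ and all large $n$,
\begin{equation}\label{qs}
q(s)\ge c_0(s/n)^{3/4}\qquad\text{for }s\in\ii1n .
\end{equation}
A Brownian motion is positive on $[1,R]$ with probability $\pi^{-1}\arcsin R^{-1/2}$. Fix an integer $R$ for which this exceeds $R^{-3/4}$. By Donsker's theorem there are $\eta>0$ and $s_0\in\NN$ such that
\[
\PP\big(S_j\ge\eta\sqrt s\text{ for all }j\in\ii s{Rs}\big)\ge R^{-3/4}\qquad\text{for }s\ge s_0 .
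\]
Let $\gamma=\min(R^{-1},\eta^2/(\kappa R)^2)$. For $s_0\le s\le\gamma n$ we have $Rs\le n$ and $\kappa Rs/\sqrt n\le\eta\sqrt s$. The Harris inequality then gives $q(s)\ge R^{-3/4}q(Rs)$. For $s>\gamma n$, Donsker's theorem bounds $q(s)$ below by a positive constant. Iterating, we obtain \eqref{qs} for $s\ge s_0$. For $s<s_0$, the Harris inequality gives $q(s)\ge\PP(S_1\ge\kappa/\sqrt n)^{s_0}q(s_0)$. This suffices because $\PP(S_1>0)>0$.

\head{Step 2.} Let $\tau$ be the first $j\in\ii1n$ with $S_j<g(j)$, and let $\tau=\infty$ if there is none. Thus $E=\{\tau>n\}$. We have $\PP(E)\ge q(1)$, which proves the first assertion. The Harris inequality also gives $\PP(E)\ge\PP(\tau>s)\,q(s)$. By \eqref{qs},
\[
\EE[\tau\wedge n]=\sum_{s=0}^{n-1}\PP(\tau>s)\le\frac{\PP(E)}{c_0}\Big(n^{3/4}+\sum_{s=1}^{n-1}(n/s)^{3/4}\Big)\le\frac{5n}{c_0}\PP(E).
\]
Doob's inequality for the martingale $S_{j\wedge\tau}$ and Wald's identity now yield
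\[
\PP\Big(E,\ \max_{j\le n}S_j>D\sqrt n\Big)\le\frac{\EE S_{\tau\wedge n}^2}{D^2n}=\frac{\EE[\tau\wedge n]}{D^2n}\le\frac5{c_0D^2}\PP(E).
\]
By the Harris inequality and the central limit theorem, $\PP(E,\,S_n\ge A\sqrt n)\ge c_1\PP(E)$ for some $c_1=c_1(A)>0$. It remains to choose $D$ with $5/(c_0D^2)\le c_1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lift}]
We use Section \ref{Hard} with $n=T$. Cut each inner path at the times $\pm(r+1)T$ into a left, a middle and a right piece. The left and right pieces have lengths in $[T,r'T]$. With their endpoints at the cuts left free, their masses are the laws of two random walks. One runs forward from $(a',u)$ with jump density $G(x)$, and the other runs backward from $(b',v)$ with jump density $G(-x)$. Let $P_-$ and $P_+$ be the probabilities that these walks stay weakly above $g$ up to the cuts.

By \eqref{Tent}, Lemma \ref{Free} applies to both walks, with $\kappa=2M\sqrt{r'}$ and with $A+M+1$ in place of $A$. It gives $P_\pm\ge cT^{-3/4}$. It also gives $D>A+2$ such that, with probability at least $cP_\pm$, the walk stays between $g$ and $(D-1)\sqrt T$ and ends above $(A+1)\sqrt T$.

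Let the endpoints of the middle piece lie in $[(A+1)\sqrt T,(D-1)\sqrt T]$. By Lemma \ref{LLT}(c) and compactness, the middle pieces that stay in $[A\sqrt T,D\sqrt T]$ have mass at least $cT^{-1/2}$. They lie above $g$ because $A\ge M$. Hence the inner paths with $g\le S\le D\sqrt T$ and $\min_{I_r}S\ge A\sqrt T$ have mass at least
\begin{equation}\label{Lower}
c'\,T^{-1/2}P_-P_+ .
\end{equation}

Now consider the inner paths with $S\ge g$ and $S|_{I_r}\in F$. Apply Lemma \ref{LLT} with $\gamma=2r'$ to the block of $T$ steps between the times $rT$ and $(r+1)T$. By part (b), the paths for which this block is not tame have mass at most $e^{-T}$. For large $T$ this is at most $T^{-3/2}P_-P_+$. For the other paths we drop the floor on the middle piece. Whatever its endpoints, the middle piece then has mass at most $\|F\|\sup G_{\rm tame}^{*T}\le C\|F\|T^{-1/2}$, by part (a). The total mass is therefore at most
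\[
C\big(\|F\|+T^{-1}\big)T^{-1/2}P_-P_+ .
\]
Comparing this with \eqref{Lower} proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{Sharp}}\label{S6}

\subsection{Part (a)}
By Section \ref{Norm} we may assume that $G$ is standard. The ensemble $\mathcal S=\mathcal S^{1,1}$ has the Brownian Gibbs property \cite{CH14}. Fix $K\ge2$, sample $\mathcal S$, and set
\[
L_i(\pm KT)=\sqrt T\,\mathcal S_i(\pm K)\quad\text{for }i<K,\qquad L_K(j)=\sqrt T\,\mathcal S_K(j/T)\quad\text{for }|j|\le KT,
\]
rounding in the lattice case. By Lemma \ref{Avoid}, the Gibbs law with these boundary data is well defined with probability tending to one as $T\to\infty$. Condition on this event, and sample the remaining values from that law. The result has the partial $(H,G)$-Gibbs property. By Lemma \ref{Avoid} again, its rescaling converges to $\mathcal S$ on $\ii1K\times[-K,K]$. Letting $K$ grow slowly with $T$, we obtain ensembles with $\cL^N\Rightarrow\mathcal S$. They satisfy Assumption 2 because $\mathcal S_1(t)+t^2$ is stationary. \qed

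\subsection{Part (b)}
Let $G=\varphi$, $p=0$, $H_0=\infty\cdot{\bf 1}_{(0,\infty)}$ and $H_1=0$. Let $T=K_N=N\ge3$ and $b=N^2$. For $R>0$, consider the Gibbs law on $\ii{-b}b$ with boundary data
\[
L_1(\pm b)=-cb/\sqrt N,\qquad L_i(\pm b)=-iR\quad(1<i<N),\qquad L_N(j)=-NR\,{\bf 1}\{j\ne0\}.
\]
Let $\mathbb Q_R$ be the law of the free bridges with these endpoints, conditioned only on $z_1\ge\dots\ge z_{N-1}\ge0$, where $z_i=L_i(0)$. Under $\mathbb Q_R$, the vector $z$ has density proportional to $\exp(-\sum_i(z_i-L_i(b))^2/b)$ on that set.

Fix $N$ and let $R\to\infty$. Substituting $z_i=y_i/R$ for $i\ge2$ and using dominated convergence, we see that $z_i\to0$ in probability for $i\ge2$. The law of $z_1$ converges to the one with density proportional to $\exp(-z^2/b-2cz/\sqrt N)$ on $(0,\infty)$. Given $z$, the curves are Gaussian bridges on either side of the origin. So $L_1(j)$, and $L_i(j)+iR|j|/b$ for $1<i<N$, remain tight as $R\to\infty$. The ordering constraints at the times $j\ne0$ therefore hold with $\mathbb Q_R$-probability tending to one. Hence the total variation distance between the Gibbs law and $\mathbb Q_R$ tends to zero.

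Now let $R=R_N$ grow fast enough. Then $\cL_2^N(1)\to-\infty$ in probability, and $\cL_1^N(t)\Rightarrow\mathcal E+B(t)-c|t|$. Here $\mathcal E$ is exponential with rate $2c$, and $B$ is an independent two-sided Brownian motion. \qed

\subsection{Part (c)}
Let $G$ be uniform on $\{-1,0,1\}$, and let $p=0$ and $H_1=0$. Take ensembles $(L_i')$ from part (a) for $H_0'=\infty\cdot{\bf 1}_{(-3,\infty)}$, and put $L_{2i-1}=L_{2i}=L_i'$. Let $H_0$ agree with $H_0'$, except that $H_0(0)=0$.

Under $H_0$, a gap between neighbors must be zero or at least three. It changes by at most two in one step, so it cannot pass from one case to the other. The Gibbs law for $H_0$ with doubled boundary data is thus uniform on the doubled configurations compatible with those data. This is also the conditional law of $(L_i)$. Hence $(L_i)$ has the partial $(H,G)$-Gibbs property, and it satisfies every assumption except the monotonicity of $H_0$. In the limit $\cL_1^\infty=\cL_2^\infty$, so the Brownian Gibbs property fails. \qed

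\begin{thebibliography}{DFW24}
\bibitem[ACH24]{ACH} A. Aggarwal, I. Corwin and M. Hegde, \emph{Scaling limit of the colored ASEP and stochastic six-vertex models}, arXiv:2403.01341.
\bibitem[AH23]{AH} A. Aggarwal and J. Huang, \emph{Strong characterization for the Airy line ensemble}, arXiv:2308.11908.
\bibitem[BCD21]{BCD} G. Barraquand, I. Corwin and E. Dimitrov, \emph{Spatial tightness at the edge of Gibbsian line ensembles}, arXiv:2101.03045.
\bibitem[CD17]{CD} I. Corwin and E. Dimitrov, \emph{Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall--Littlewood Gibbsian line ensembles}, arXiv:1703.07180.
\bibitem[CH14]{CH14} I. Corwin and A. Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.
\bibitem[CH16]{CH16} I. Corwin and A. Hammond, \emph{KPZ line ensemble}, Probab. Theory Related Fields \textbf{166} (2016), 67--185.
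\bibitem[DFW24]{DFW} D. Denisov, W. FitzGerald and V. Wachtel, \emph{Ordered random walks and the Airy line ensemble}, arXiv:2411.17827.
\bibitem[DSW18]{DSW} D. Denisov, A. Sakhanenko and V. Wachtel, \emph{First-passage times for random walks with nonidentically distributed increments}, Ann. Probab. \textbf{46} (2018), 3313--3350.
\bibitem[Dim24]{Dim} E. Dimitrov, \emph{Tightness for interlacing geometric random walk bridges}, arXiv:2410.23899.
\bibitem[DFF+20]{DFF} E. Dimitrov, X. Fang, L. Fesser, C. Serio, C. Teitler, A. Wang and W. Zhu, \emph{Tightness of Bernoulli Gibbsian line ensembles}, arXiv:2011.04478.
\bibitem[DW21]{DW} E. Dimitrov and X. Wu, \emph{Tightness of $(H,H^{RW})$-Gibbsian line ensembles}, arXiv:2108.07484.
\bibitem[GK54]{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit distributions for sums of independent random variables}, Addison-Wesley, 1954.
\bibitem[Har60]{Har} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.
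\bibitem[Hoe63]{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.
\bibitem[JLL19]{JLL} J. R. Johnson, I. Leader and E. Long, \emph{Correlation for permutations}, arXiv:1909.03770.
\bibitem[LZ26]{LZ} Y. Liao and J. Zhang, \emph{Arctic edge fluctuations of the domain-wall six-vertex model}, arXiv:2612.09921.
\bibitem[Lig68]{Lig} T. M. Liggett, \emph{An invariance principle for conditioned sums of independent random variables}, J. Math. Mech. \textbf{18} (1968), 559--570.
\bibitem[Ser21]{Ser} C. Serio, \emph{Tightness of discrete Gibbsian line ensembles}, arXiv:2112.05110.
\bibitem[Sto65]{Sto} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. \textbf{36} (1965), 546--551.
\end{thebibliography}

\end{document}
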